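\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}
\title{Neumann Green's function for parabolic systems without regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider strongly parabolic systems in divergence form with bounded measurable coefficients in $\Omega\times\bR$, where $\Omega\subset\bR^n$ is an arbitrary open set. We assume neither a Sobolev inequality nor any estimate of De Giorgi--Nash type. The Neumann Green's function is shown to exist at every pole outside a set of parabolic Hausdorff dimension less than $n$. It obeys the interior Gaussian upper bound up to a factor $W(X)W^*(Y)$. The same weights serve for all scales below a given one, and they are locally integrable to a power larger than $2(n+2)/n$, with bounds that are uniform over systems of given ellipticity. The thresholds $n$ and $2(n+2)/n$ are optimal in every dimension. The main step shows that solutions of any such system decay like those of a constant coefficient system on all dyadic cubes outside a Carleson family. We also obtain bounds up to the boundary and an application to elliptic Neumann functions.
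\end{abstract}

\noindent{\footnotesize{\bf AMS subject classifications.} 35K08, 35K40, 35B27, 35B65}

\noindent{\footnotesize{\bf Key words.} Neumann Green's function; parabolic system; measurable coefficients; Gaussian bound; Carleson packing; exceptional set}

\section{Introduction}
This article deals with the Neumann problem in $\cQ=\Omega\times\bR$, where $\Omega\subset\bR^n$ is open and $n\ge1$, for the operator
\begin{equation}\label{op}
\sL u=u_t-\dv(A(x,t)Du),\qquad u=(u^1,\dots,u^N)^T.
\end{equation}
The coefficient $A$ is a measurable field of linear maps of $\bR^{N\times n}$, defined on all of $\bR^{n+1}$, and for some $\lambda\in(0,1]$ it satisfies
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\lambda\abs{\xi}^2,\qquad \abs{A\xi}\le\lambda^{-1}\abs{\xi},\qquad\forall\xi\in\bR^{N\times n}.
\end{equation}
No symmetry is required, so complex coefficients are included. Informally, the Neumann Green's function with pole $Y=(y,s)$ is the matrix $\bN(\cdot,Y)$ that vanishes for $t<s$, has zero conormal derivative on $\partial\Omega\times\bR$, and solves $\sL\bN(\cdot,Y)=\delta_Y\boldsymbol I$. See Section~\ref{sec:def} for the definition.

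Choi and Kim \cite[Theorem~3.9]{CK} constructed $\bN$ under two hypotheses: a multiplicative Sobolev inequality in $\Omega$ (their condition A1) and an interior H\"older estimate for solutions (A2). They derived Gaussian bounds from a third one, local boundedness up to the boundary (A3). We remove both A1 and A2. For every open set and every system, $\bN(\cdot,Y)$ exists for all $Y$ outside a set of parabolic dimension less than $n$; see Theorem~\ref{thm:ex}.

We also prove a pointwise Gaussian bound for every system. When $\Omega=\bR^n$ it reads
\begin{equation}\label{intro}
\abs{\bN(X,Y)}\le\frac{C\,W(X)\,W^*(Y)}{(t-s)^{n/2}}\exp\Big\{-\frac{\kappa\abs{x-y}^2}{t-s}\Big\},\qquad 0<t-s\le1.
\end{equation}
Here the $q$th powers of $W$ and $W^*$ have integral at most $C$ over each unit cylinder, and $C$, $\kappa$ and $q>2(n+2)/n$ depend only on $n,N,\lambda$. Theorem~\ref{thm:G} gives the interior version in an arbitrary open set. Theorem~\ref{thm:sharp} shows that neither $n$ nor $2(n+2)/n$ can be improved independently of $\lambda$. Theorem~\ref{thm:bd} gives the bound up to the boundary without A3, assuming A1 and the integrability of the logarithm of the distance to $\partial\Omega$. Under A1 alone our boundary estimate loses a logarithm, and we do not know whether that loss is necessary.

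For real scalar equations, \eqref{intro} holds without weights by the work of Nash \cite{Nash} and Aronson \cite{Aronson}. For systems, the unweighted bound is equivalent to a local boundedness estimate; see Hofmann and Kim \cite{HK} and \cite[Theorems~3.21 and 3.24]{CK}. Local boundedness fails in every dimension, by the examples of Mooney \cite{Mooney} for $n\ge2$ and of Auscher, Egert and Kosmala \cite{AEK} for $n=1$. The constructions of Green's matrices by Cho, Dong and Kim \cite{CDK} and by Dong and Kim \cite{DK} assume H\"older continuity and local boundedness, respectively. Without such hypotheses the fundamental solution has been studied as a family of operators on $L^2$; see \cite{AMP,AE,AB}.

The results closest to ours concern elliptic systems with symmetric coefficients. Conlon, Giunti and Otto \cite{CGO} constructed the Dirichlet Green's function for almost every pole, with estimates that are integrated in both variables. Giunti and Otto \cite{GO} showed that in $\bR^n$, $n\ge3$, the exceptional poles form a set of dimension less than $n-2$, and they noted examples of dimension $n-3$. Our Lemma~\ref{lem:HS} is a parabolic form of the estimate for ensembles of solutions in \cite{CGO}, and we follow \cite{GO} in using higher integrability to shrink the exceptional set.

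Those arguments work one scale at a time, which does not give the uniformity in $t-s$ of \eqref{intro}. Our main new ingredient is Lemma~\ref{lem:pack}: an arbitrary system has the decay of a constant coefficient system on all cubes outside a Carleson family. It rests on a variant of the subadditive quantities of quantitative homogenization, due to Armstrong, Kuusi, Mourrat and their collaborators \cite{AKM,ABM}, applied here to a single deterministic coefficient field. As a consequence, A2 always holds once its constant is replaced by an integrable function (Theorem~\ref{thm:W}). The second new ingredient is an elementary example that blows up on a Cantor set of dimension close to $n$. It also reproves the sharpness of the exponent $2(n+2)/n$ for solutions, which is due to \cite{Mooney,AEK}.

Section~\ref{sec:pre} fixes notation and recalls standard facts. The theorems are stated in Section~\ref{sec:main}. Examples and the elliptic Neumann function are treated in Section~\ref{sec:app}, and Section~\ref{sec:pf} contains the proofs.

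\section{Preliminaries}\label{sec:pre}
\subsection{Basic notation and definitions}
We write $X=(x,t)$, $Y=(y,s)$ and $\abs{X-Y}_\sP=\max(\abs{x-y},\abs{t-s}^{1/2})$. The balls of this metric are $Q_r(X)=B_r(x)\times(t-r^2,t+r^2)$. Hausdorff measure, dimension, Lebesgue points and the maximal operator $\cM$ all refer to this metric. At a Lebesgue point $X$, the symbol $u(X)$ means the Lebesgue value. We set
\[
q_0=2(n+2)/n,\qquad d_x=\operatorname{dist}(x,\bR^n\setminus\Omega),\qquad a\wedge b=\min(a,b).
\]
Unless we say otherwise, $C$ depends only on $n,N,\lambda$. A star marks the objects attached to the adjoint $\sL^*v=-v_t-\dv(A^TDv)$. Reversing time turns $\sL^*$ into an operator of the form \eqref{op}, so every result has an adjoint version.

\subsection{Function spaces}
For $Q\subset\bR^{n+1}$ with time slices $Q(t)$, and with $(u)_{X,r}$ the mean of $u$ over $Q_r(X)$, put
\begin{gather*}
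\tri{u}_Q^2=\int_Q\abs{Du}^2+\operatorname*{ess\,sup}_t\int_{Q(t)}\abs{u}^2,\\
\norm{u}_{X,r}^2=\fint_{Q_r(X)}\abs{u}^2,\qquad \omega(u;X,r)=\norm{u-(u)_{X,r}}_{X,r}.
\end{gather*}
We denote by $\sS(Q)$ the space of $u\in L^2(Q)^N$ such that, in the interior of $Q$, $Du\in L^2_{loc}$ and $\sL u=0$ in the sense of distributions.

\subsection{Weak solutions}
A function $u$ that belongs to $\sS$ on the larger cylinder in question satisfies
\begin{gather}
\tri{u}_{Q_a(Z)}\le C(b-a)^{-1}\norm{u}_{L^2(Q_b(Z))},\qquad 0<a<b,\label{cacc}\\
\omega(u;Z,r)\le Cr\norm{Du}_{Z,r},\label{poin}\\
\Big(\fint_{Q_r(Z)}\abs{Du}^p\Big)^{1/p}\le Cr^{-1}\norm{u}_{Z,2r}.\label{mey}
\end{gather}
These are the energy inequality, the Poincar\'e inequality for solutions \cite{Struwe}, which also holds on parabolic cubes, and the Giaquinta--Struwe estimate \cite{GS}. The exponent $p=p(n,N,\lambda)\in(2,3)$ is fixed from now on.

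The Neumann problem is understood variationally. We call $F=(f,g)\in L^2(\cQ)^N\times L^2(\cQ)^{N\times n}$ a \emph{datum} if it vanishes for large $\abs t$, and we set $\norm{F}=\int\norm{f(t)}_{L^2(\Omega)}\,dt+\norm{g}_{L^2(\cQ)}$. By Lions' theorem \cite{Lions}, for each $\psi\in L^2(\Omega)^N$ there is a unique $u\in C([s,\infty);L^2(\Omega)^N)\cap L^2_{loc}([s,\infty);W^{1,2}(\Omega)^N)$ with $u(s)=\psi$ and
\[
\frac{d}{dt}\int_\Omega u\cdot\phi+\int_\Omega ADu\cdot D\phi=\int_\Omega (f\cdot\phi+g\cdot D\phi),\qquad\forall\phi\in W^{1,2}(\Omega)^N.
\]
It satisfies $\tri{u}_{\Omega\times(s,\infty)}\le C(\norm{\psi}_{L^2}+\norm F)$. This is the notion used in \cite{CK} when $C_c^\infty(\bar\Omega)$ is dense in $W^{1,2}(\Omega)$, as is assumed there.

For $F=0$ we write $u(t)=P(t,s)\psi$. Such solutions satisfy \eqref{cacc} with both cylinders intersected with $\cQ$, provided $Q_b(Z)\subset\{t>s\}$. The function $s\mapsto P(t,s)^*\psi$ solves the adjoint Neumann problem with final value $\psi$. We denote by $u_F$ the solution with datum $F$ that vanishes for very negative $t$, and by $v_F$ the solution of the adjoint problem that vanishes for large $t$. For $u=P(\cdot,s)\psi$ we have
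\begin{equation}\label{dual}
\int_\Omega\psi\cdot v_F(s)=\int_s^\infty\!\!\int_\Omega(f\cdot u+g\cdot Du).
\end{equation}

\subsection{Neumann Green's function}\label{sec:def}
Let $Y\in\cQ$. An $N\times N$ matrix function $\bN(\cdot,Y)$ with columns $\bN_k$ is a \emph{Neumann Green's function of $\sL$ with pole $Y$} if the following hold.
\begin{enumerate}[a)]
\item $\bN(\cdot,Y)$ and $D\bN(\cdot,Y)$ are locally integrable in $\cQ$, and $\tri{\bN(\cdot,Y)}_{\cQ\setminus Q_r(Y)}$ is finite for every $r>0$.
\item $\int_\cQ(-\bN_k\cdot\phi_t+AD\bN_k\cdot D\phi)=\phi^k(Y)$ for all $\phi\in C^\infty_c(\bR^{n+1})^N$.
\item For all $f\in C_c^\infty(\bR^{n+1})^N$, the point $Y$ is a Lebesgue point of $v_{(f,0)}$, and $v_{(f,0)}(Y)=\int_\cQ\bN(X,Y)^Tf(X)\,dX$.
\end{enumerate}
This is the definition of \cite{CK}, read one pole at a time. In \cite{CK} the function $v_{(f,0)}$ is continuous by A2; here c) asks that the representation formula hold at the pole itself. Property c) determines $\bN(\cdot,Y)$ almost everywhere.

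\section{Main results}\label{sec:main}
We first introduce the weights. For $\mu\in(0,1)$, let $K^\mu_\rho(X)\in[1,\infty]$ be the least $K\ge1$ such that
\begin{equation}\label{defK}
\omega(u;X,r)\le K(r/\rho)^\mu\,\omega(u;X,\rho)\qquad\text{for all }0<r\le\rho,\ u\in\sS(Q_\rho(X)),
\end{equation}
and let $W_R^\mu=\sup_{0<\rho\le R}K^\mu_\rho$. The function $W_R^\mu$ is lower semicontinuous, since a violation of \eqref{defK} persists when $X$ is moved slightly and $\rho$ is slightly decreased. We omit the superscript when $\mu$ equals $\mu_0:=1/2-1/p$, and we define
\[
\Sigma=\Big\{X\in\bR^{n+1}:\ \sup_{0<\rho\le1}\rho^{1-\mu_0}K_\rho(X)=\infty\Big\}.
\]
The weights and the sets $\Sigma$, $\Sigma^*$ depend on $A$ but not on $\Omega$.

\begin{theorem}\label{thm:W}
Let $\mu\in(0,1)$ and $1/q=1/p-(1-\mu)/(n+2)$. Then
\begin{equation}\label{Wq}
\fint_{Q_R(Z)}(W^\mu_R)^q\le C(n,N,\lambda,\mu)\qquad\text{for all }Z\in\bR^{n+1},\ R>0.
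\end{equation}
For $\mu=\mu_0$ we have $q>q_0$. Moreover, $\dim\Sigma\le n-\mu_0$.
\end{theorem}

In particular, every time slice of $\Sigma$ or $\Sigma^*$ is a null set in $\bR^n$.

\begin{theorem}\label{thm:ex}
Let $\Omega\subset\bR^n$ be any open set. For every $Y\in\cQ\setminus\Sigma^*$, the operator $\sL$ has a unique Neumann Green's function with pole $Y$, and it vanishes for $t<s$. Each $X\in\cQ\setminus\Sigma$ other than $Y$ is a Lebesgue point of $\bN(\cdot,Y)$, and
\begin{equation}\label{sym}
\bN(X,Y)=\bN^*(Y,X)^T.
\end{equation}
Let $X\in\cQ\setminus\Sigma$. If $s<t$, $\psi\in L^2(\Omega)^N$, and $(f,0)$ is a datum bounded near $X$, then
\begin{equation}\label{rep}
\begin{split}
(P(\cdot,s)\psi)(X)&=\int_\Omega\bN(X,y,s)\psi(y)\,dy,\\
u_{(f,0)}(X)&=\int_\cQ\bN(X,Y)f(Y)\,dY.
\end{split}
\end{equation}
Finally, let $R>0$ and $\bar d_Y=d_y\wedge R$. For $0<r\le\bar d_Y$, and for $X,X'\notin\Sigma$ with $2\abs{X-X'}_\sP<\abs{X-Y}_\sP<\bar d_Y/2$, we have
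\begin{gather}
\tri{\bN(\cdot,Y)}_{\cQ\setminus Q_r(Y)}\le CW_R^*(Y)\,r^{-n/2},\label{e1}\\
\abs{\bN(X,Y)}\le CW_R(X)W_R^*(Y)\abs{X-Y}_\sP^{-n},\label{e2}\\
\abs{\bN(X,Y)-\bN(X',Y)}\le C\big(W_R(X)+W_R(X')\big)W^*_R(Y)\frac{\abs{X-X'}_\sP^{\mu_0}}{\abs{X-Y}_\sP^{n+\mu_0}}.\label{e3}
\end{gather}
\end{theorem}

\begin{theorem}\label{thm:G}
Let $\Omega$ be any open set, $R>0$ and $\kappa=\lambda^3/16$. For $X\in\cQ\setminus\Sigma$ and $Y\in\cQ\setminus\Sigma^*$ with $t>s$, we have
\begin{equation}\label{gauss}
\abs{\bN(X,Y)}\le\frac{C\,W_R(X)\,W_R^*(Y)}{(\rho_x\rho_y)^{n/2}}\exp\Big\{-\frac{\kappa\abs{x-y}^2}{t-s}\Big\},
\end{equation}
where $\rho_z=\sqrt{t-s}\wedge d_z\wedge R$.
\end{theorem}

To remove $d_x$ and $d_y$ from \eqref{gauss}, we use two conditions on the domain alone, with constants $R,\gamma\in(0,\infty)$.
\begin{enumerate}[\bf B1.]
\item For all $u\in W^{1,2}(\Omega)$,
\[
\norm{u}_{L^{q_0}(\Omega)}\le\gamma\big(\norm{Du}_{L^2(\Omega)}+R^{-1}\norm{u}_{L^2(\Omega)}\big)^{n/(n+2)}\norm{u}_{L^2(\Omega)}^{2/(n+2)}.
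\]
\item For all $z\in\bR^n$, $\int_{\Omega\cap B_R(z)}\log^+(R/d_x)\,dx\le\gamma R^n$.
\end{enumerate}

\begin{theorem}\label{thm:bd}
Assume B1 and B2. There are functions $V,V^*\colon\cQ\to[1,\infty]$ with
\[
\int_{Q_R(Z)\cap\cQ}\big(V^{q_0}+(V^*)^{q_0}\big)\le C(n,N,\lambda,\gamma)R^{n+2}\qquad\text{for all }Z,
\]
such that, whenever $t>s$ and $V(X)$, $V^*(Y)$ are finite,
\begin{equation}\label{gaussb}
\abs{\bN(X,Y)}\le\frac{V(X)\,V^*(Y)}{\{(t-s)\wedge R^2\}^{n/2}}\exp\Big\{-\frac{\kappa\abs{x-y}^2}{t-s}\Big\}.
\end{equation}
Under B1 alone, the same is true with the extra factor $\log(2+R^2/(t-s))$ on the right side of \eqref{gaussb}.
\end{theorem}

The last theorem shows that both thresholds are optimal, even for a single complex equation in a cube.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$, $N=2$ and $\Omega=(-2,2)^n$.
\begin{enumerate}[i)]
\item For each $d<n$ there is an operator \eqref{op}, \eqref{ell} that has no Neumann Green's function, in the sense of Section~\ref{sec:def}, at any pole in a set of dimension at least $d$.
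\item For each $q>q_0$ there is an operator \eqref{op}, \eqref{ell} with the following property. No choice of $C,R,\kappa>0$, and of functions in $L^q_{loc}(\cQ)$ and $L^2_{loc}(\cQ)$ in place of $W_R$ and $W_R^*$, makes \eqref{gauss} true for almost every $(X,Y)$ with $t>s$.
\end{enumerate}
\end{theorem}

\section{Applications}\label{sec:app}
\subsection{Examples}
\begin{enumerate}[(1)]
\item \emph{Systems satisfying A2.} Suppose that condition A2 of \cite{CK} holds, with radius $R_c$. If $\mu$ is at most its H\"older exponent, then $K^\mu_\rho$ and its adjoint version are uniformly bounded at $X\in\cQ$ for $\rho\le d_x\wedge R_c$. The proofs of Theorems~\ref{thm:ex} and \ref{thm:G} use only these radii and work with any such $\mu$ in place of $\mu_0$. Hence $\bN$ exists at every pole, and \eqref{e1}--\eqref{e3} and \eqref{gauss} hold with $R=R_c$ and constant weights. The existence and pointwise estimates of \cite[Theorem~3.9]{CK} therefore do not need A1.

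\item \emph{Aronson's bound off a small set.} Let $\Omega=\bR^n$ and $0<\varepsilon<1$. By \eqref{Wq} and Chebyshev's inequality, there is a set $E$ with $\abs{E\cap Q_1(Z)}\le\varepsilon$ for all $Z$ such that
\[
\abs{\bN(X,Y)}\le C\varepsilon^{-n/(n+2)}(t-s)^{-n/2}e^{-\kappa\abs{x-y}^2/(t-s)}
\]
for all $X,Y\notin E$ with $0<t-s\le1$.

\item \emph{Domains.} Condition A1 of \cite{CK} is B1 without the term $R^{-1}\norm{u}_{L^2}$, imposed only on functions of mean zero when $\abs\Omega<\infty$. It implies B1, with any $R$ if $\abs\Omega=\infty$ and with $R=\abs\Omega^{1/n}$ otherwise. A bounded domain satisfies B2 as soon as its boundary has upper Minkowski dimension less than $n$. In particular, Theorem~\ref{thm:bd} applies to every system in a bounded Lipschitz domain or in the region above a Lipschitz graph.
\end{enumerate}

\subsection{Elliptic Neumann function}
Suppose that $A=A(x)$ and let $Lu=-\dv(ADu)$. Symmetry is again not assumed.

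\begin{theorem}\label{thm:ell}
Let $\Omega\subset\bR^n$, $n\ge3$, be a bounded connected Lipschitz domain. There are a matrix kernel $\boldsymbol G$ and functions $w,w^*$, whose $L^{q_0}(\Omega)$ norms are at most $C(n,N,\lambda,\Omega)$, such that
\[
\abs{\boldsymbol G(x,y)}\le w(x)\,w^*(y)\,\abs{x-y}^{2-n},
\]
and such that, for $f\in L^2(\Omega)^N$ of mean zero, $\int_\Omega\boldsymbol G(\cdot,y)f(y)\,dy$ is the mean zero solution of the Neumann problem for $Lu=f$.
\end{theorem}

\section{Proofs of the main theorems}\label{sec:pf}
We begin with two consequences of \eqref{defK}. Since $\omega(u;X,\rho)\le(\rho'/\rho)^{(n+2)/2}\omega(u;X,\rho')$ for $\rho\le\rho'$, we have
\begin{equation}\label{comp}
K^\mu_{\rho'}\le(\rho'/\rho)^{n+2}K^\mu_\rho.
\end{equation}
Thus all $K_\rho$ are finite off $\Sigma$, while $W_R=\infty$ on $\Sigma$. Next let $X\notin\Sigma$ and $u\in\sS(Q_\rho(X))$. Summing \eqref{defK} over dyadic radii shows that $X$ is a Lebesgue point of $u$ and that, for $r\le\rho$,
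\begin{equation}\label{camp}
\begin{split}
\norm{u-u(X)}_{X,r}&\le CK_\rho(X)(r/\rho)^{\mu_0}\norm{u}_{X,\rho},\\
\abs{u(X)}+\norm{u}_{X,r}&\le CK_\rho(X)\norm{u}_{X,\rho}.
\end{split}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:W}}
The first lemma is stated in a general domain for later use. In this subsection we need it only for $\Omega=\bR^n$, where B1 holds for every $R$.

\begin{lemma}\label{lem:HS}
Assume B1 and let $r\le R$. Let $\sS$ be a linear subspace of $L^2(Q_{4r}(Z)\cap\cQ)^N$ whose elements satisfy \eqref{cacc}, with the cylinders intersected with $\cQ$, for $0<a<b\le4r$. Then every orthonormal family $(e_k)$ in $\sS$ satisfies
\[
\sum_k\norm{e_k}^2_{L^2(Q_{2r}(Z)\cap\cQ)}\le C(n,N,\lambda,\gamma).
\]
\end{lemma}
\begin{proof}
We may assume that $Z=0$, that $r=1\le R$, and that the family is finite. By H\"older's inequality, B1 gives Nash's inequality
\[
\norm{v}_2^{2+4/n}\le C\big(\norm{Dv}_2^2+\norm{v}_2^2\big)\norm{v}_1^{4/n}.
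\]
Hence the semigroup $S_\tau$ of the Neumann Laplacian in $\Omega$ satisfies $\norm{S_\tau v}_\infty\le C\tau^{-n/4}\norm v_2$ for $\tau\le1$; see \cite[\S2.4]{Davies}. The spectral theorem gives $\norm{v-S_\tau v}_2^2\le\tau\norm{Dv}_2^2$.

Put $T(a)=\sum_k\norm{e_k}^2_{L^2(Q_a\cap\cQ)}$ and let $2\le a<b\le3$. Take a cutoff $\eta(x)$ equal to $1$ on $B_a$ and supported in $B_{(a+b)/2}$, with $\abs{D\eta}\le C/(b-a)$. Set $v_k=\eta e_k(\cdot,t)$. By \eqref{cacc}, for almost every $t\in(-a^2,a^2)$ we have $\norm{\sum c_kv_k}_2\le C\abs c$ for all coefficient vectors $c$. Hence $\norm{\sum c_kS_\tau v_k}_\infty\le C\tau^{-n/4}\abs c$, and so $\sum_k\abs{S_\tau v_k}^2\le C\tau^{-n/2}$ almost everywhere. Write $v_k=(v_k-S_\tau v_k)+S_\tau v_k$, integrate over $Q_a\cap\cQ$, and use \eqref{cacc} again. This gives
\[
T(a)\le C'\tau(b-a)^{-2}T(b)+C\tau^{-n/2},\qquad C'\ge1.
\]
The choice $\tau=(b-a)^2/(2C')$ yields $T(a)\le\frac12T(b)+C(b-a)^{-n}$. Iterating along $a_j=3-\sigma^j$, where $\sigma<1$ and $\sigma^n>1/2$, we obtain $T(2)\le C$.
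\end{proof}

\begin{lemma}\label{lem:maj}
For each $Z$ and $r$ there is a function $h\ge0$ with $\fint_{Q_r(Z)}h^p\le C$ such that every $u\in\sS(Q_{4r}(Z))$ satisfies $r\abs{Du}\le h\,\omega(u;Z,4r)$ almost everywhere in $Q_r(Z)$.
\end{lemma}
\begin{proof}
Let $r=1$ and let $(e_k)$ be an orthonormal basis of $\sS(Q_4(Z))$. Expanding $u-(u)_{Z,4}$ in this basis gives the pointwise bound with $h=C(\sum\abs{De_k}^2)^{1/2}$. By the triangle inequality in $L^{p/2}$, \eqref{mey} and Lemma~\ref{lem:HS},
\[
\norm{h}^2_{L^p(Q_1(Z))}\le C\sum\norm{De_k}_{L^p(Q_1(Z))}^2\le C\sum\norm{e_k}^2_{L^2(Q_2(Z))}\le C.\qedhere
\]
\end{proof}

A \emph{cube} of side $\ell=\ell(I)$ is a translate $I$ of $[0,\ell)^n\times[0,\ell^2)$. It splits into $2^{n+2}$ cubes of side $\ell/2$, and repeating this gives its dyadic subcubes.

\begin{lemma}\label{lem:pack}
There is $C_1=C_1(n,N,\lambda)$ with the following property. Given $\theta\in(0,1/12)$, call a cube $I$ of side $\ell$ good if
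\begin{equation}\label{good}
\omega(u;X,\theta\ell)\le C_1\theta\ell\Big(\fint_I\abs{Du}^2\Big)^{1/2}\quad\text{whenever }u\in\sS(I),\ Q_{\ell/6}(X)\subset I,
\end{equation}
and bad otherwise. Then the bad dyadic subcubes of any cube $I_0$ satisfy $\sum\abs I\le C(n,N,\lambda,\theta)\abs{I_0}$.
\end{lemma}
\begin{proof}
\emph{Step 1: a monotone quantity.} Let $\mathscr G(I)$ be the space of pairs $(Du,ADu)$ with $u\in\sS(I)$ and $Du\in L^2(I)$. By \eqref{poin} it is a closed subspace of $L^2(I;\bR^{2Nn})$. Let $\Pi_I$ be the orthogonal projection onto it. Define a matrix $G_I$ by $G_I\xi=\fint_I\Pi_I\xi$ for constant vectors $\xi\in\bR^{2Nn}$. Then $G_I$ is symmetric and $\xi\cdot G_I\xi=\fint_I\abs{\Pi_I\xi}^2\in[0,\abs\xi^2]$. Also,
\begin{equation}\label{CS}
\Big|\fint_I\xi\cdot U\Big|^2\le(\xi\cdot G_I\xi)\fint_I\abs U^2,\qquad U\in\mathscr G(I).
\end{equation}
For an integer $m\ge1$, let $\avg_J$ be the average over the dyadic subcubes $J$ of $I$ of side $2^{-m}\ell(I)$. The restriction of $\Pi_I\xi$ to $J$ lies in $\mathscr G(J)$, so $\int_J\Pi_J\xi\cdot\Pi_I\xi=\int_J\xi\cdot\Pi_I\xi$. It follows that
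\begin{equation}\label{pyth}
\avg_J\fint_J\abs{\Pi_J\xi-\Pi_I\xi}^2=\xi\cdot(\avg_JG_J-G_I)\xi.
\end{equation}
In particular, $\avg_JG_J-G_I$ is positive semidefinite. Since $G_I$ is too, the trace of their product is nonnegative. Therefore, in the Frobenius norm,
\[
\beta_m(I):=\avg_J\abs{G_J-G_I}^2\le\avg_J\abs{G_J}^2-\abs{G_I}^2.
\]
Multiply by $\abs I$ and sum over the dyadic subcubes of $I_0$. The right side telescopes, and we obtain
\[
\sum_{I\subset I_0}\beta_m(I)\abs I\le2Nn\,m\abs{I_0}.
\]
It thus suffices to find $m=m(n,N,\lambda,\theta)$ such that $\beta_m(I)\le1/m$ forces $I$ to be good.

Suppose that there is no such $m$. After rescaling, $I$ is the unit cube, and for each $m$ we have coefficients $A_m$ satisfying \eqref{ell} with $\beta_m(I)\le1/m$. We also have a solution $u_m$ of mean zero with $\norm{Du_m}_{L^2(I)}=1$, and a point $X_m$, that violate \eqref{good}. We suppress the dependence of $\Pi_J$ and $G_J$ on $m$ and pass to subsequences freely. In particular, we may assume that $G_I\to G$.

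We shall use two facts. First, mean zero solutions with gradients bounded in $L^2(I)$ form a precompact set in $L^2(I)$, by \eqref{poin} and the Aubin--Lions lemma. Second, let $E_m$ replace a function by its means over the cubes $J$. The operators $E_m$ are self-adjoint and tend strongly to the identity, so $U_m\rightharpoonup U$ in $L^2(I)$ implies $E_mU_m\rightharpoonup U$.

\emph{Step 2: the range of $G$ lies in the graph of an elliptic matrix.} Fix $\xi$. Write $G\xi=(e,f)$ and $\Pi_I\xi=(Dv_m,A_mDv_m)$, where $v_m$ has mean zero. On $J$ we have $E_m\Pi_I\xi=G_J\xi+\fint_J(\Pi_I\xi-\Pi_J\xi)$. By \eqref{pyth} and $\beta_m(I)\to0$, this converges to $G\xi$ in $L^2(I)$. Hence $Dv_m\rightharpoonup e$ and $A_mDv_m\rightharpoonup f$. Consequently $v_m\to v$ in $L^2(I)$, where $Dv=e$ and $v_t=\dv f=0$.

We now use the div-curl argument of Murat and Tartar. Put $z_m=v_m-v$, and take $\varphi\ge0$ smooth, compactly supported in the interior of $I$, with $\int\varphi=1$. Testing $\partial_tz_m=\dv(A_mDv_m)$ with $\varphi z_m$ gives
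\[
\int\varphi A_mDv_m\cdot(Dv_m-e)=\frac12\int\varphi_t\abs{z_m}^2-\int A_mDv_m\cdot(z_m\otimes D\varphi)\longrightarrow0.
\]
Thus $\int\varphi A_mDv_m\cdot Dv_m\to e\cdot f$. Since $A_m\zeta\cdot\zeta\ge\lambda\abs\zeta^2\ge\lambda^3\abs{A_m\zeta}^2$, weak lower semicontinuity yields
\[
e\cdot f\ge\lambda\abs e^2,\qquad e\cdot f\ge\lambda^3\abs f^2.
\]
So the range of $G$ is the graph of a linear map $B$, of norm at most $\lambda^{-3}$, defined on a subspace of $\bR^{N\times n}$. Let $\pi$ be the orthogonal projection onto that subspace, and set $\bar A=B\pi+\lambda^{-7}(1-\pi)$. Then $\bar A$ extends $B$ and has norm at most $2\lambda^{-7}$. Moreover,
\[
\bar A\zeta\cdot\zeta\ge\lambda\abs{\pi\zeta}^2-\lambda^{-3}\abs{\pi\zeta}\abs{\zeta-\pi\zeta}+\lambda^{-7}\abs{\zeta-\pi\zeta}^2\ge\tfrac\lambda2\abs\zeta^2.
\]

\emph{Step 3: conclusion.} We may assume that $X_m\to X$, that $u_m\to u$ in $L^2(I)$, and that $U_m=(Du_m,A_mDu_m)\rightharpoonup U=(Du,H)$. Then $u_t=\dv H$. If $G\xi=0$, then \eqref{CS} on each $J$ gives
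\[
\int_I\abs{E_m(\xi\cdot U_m)}\le(\avg_J\xi\cdot G_J\xi)^{1/2}\norm{U_m}_{L^2(I)}\longrightarrow0.
\]
Thus $U$ is orthogonal to the kernel of $G$ almost everywhere, so it takes values in the range of $G$. By Step 2, $H=\bar ADu$. Hence $u$ solves a strongly parabolic system with constant coefficients, and $\norm{Du}_{L^2(I)}\le1$. The classical interior estimates give $\abs{Du}+\abs{u_t}\le C$ in $Q_{1/12}(X)$. Therefore $\omega(u;X,\theta)\le C_0\theta$ with $C_0=C_0(n,N,\lambda)$. Since $\omega(u_m;X_m,\theta)\to\omega(u;X,\theta)$, the choice $C_1=2C_0$ gives a contradiction.
\end{proof}

We turn to the theorem. Constants may now depend on $\mu$. Let $\Lambda=9\sqrt n$. For a cube $I$ of side $\ell$ and center $Z_I$, put $r_I=2\sqrt n\,\ell$. Every $X\in I$ satisfies
\begin{equation}\label{geo}
Q_\ell(X)\subset Q_{r_I}(Z_I),\qquad Q_{4r_I}(Z_I)\subset Q_{\Lambda\ell}(X),\qquad I\subset Q_{\Lambda\ell/2}(X).
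\end{equation}
Let $h_I$ be the function of Lemma~\ref{lem:maj} for $Q_{r_I}(Z_I)$, extended by zero, and put
\[
H_I(X)=\sup_{0<r\le\ell}(r/\ell)^{1-\mu}\norm{h_I}_{X,r}.
\]
By \eqref{poin}, \eqref{geo} and Lemma~\ref{lem:maj},
\begin{equation}\label{single}
K^\mu_{\Lambda\ell}(X)\le C(1+H_I(X)),\qquad X\in I.
\end{equation}
We have both $\norm{h_I}_{X,r}\le\cM(h_I^2)(X)^{1/2}$ and $\norm{h_I}_{X,r}\le C(\ell/r)^{(n+2)/p}$. Taking their geometric mean with weights $p/q$ and $1-p/q$ gives $H_I^q\le C\cM(h_I^2)^{p/2}$. Since $p>2$, the maximal theorem yields
\begin{equation}\label{HI}
\int_IH_I^q\le C\abs I.
\end{equation}

By scaling, it suffices to prove \eqref{Wq} for $R=\Lambda$. Consider the standard grid of dyadic cubes of side at most $1$, together with its translates by the vectors in $\{0,1/3\}^{n+1}$. For every $X$ and $k\ge0$, one of these grids has a cube $I_k(X)$ of side $2^{-k}$ that contains $Q_{2^{-k}/6}(X)$. Indeed, in each coordinate the two possible sets of division points are one third of a mesh apart.

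Put $\rho_k=\Lambda2^{-k}$ and $\theta=\Lambda2^{-j}$. If $I_k(X)$ is good and $u\in\sS(Q_{\rho_k}(X))$, then \eqref{good}, \eqref{geo} and \eqref{cacc} give
\[
\omega(u;X,\rho_{k+j})\le C_22^{-j}\omega(u;X,\rho_k),
\]
where $C_2$ does not depend on $j$. Fix $j$ so large that $\theta<1/12$ and $C_22^{-j}\le2^{-j\mu}$. Then $\Phi(r)=r^{-\mu}\omega(u;X,r)$ satisfies $\Phi(\rho_{k+j})\le\Phi(\rho_k)$ whenever $I_k(X)$ is good.

Now let $k\ge0$, $u\in\sS(Q_{\rho_k}(X))$ and $r\le\rho_k$ be arbitrary. Let $k'$ be the first of $k,k+j,k+2j,\dots$ for which either $\rho_{k'+j}<r$ or $I_{k'}(X)$ is bad. Then $r\le\rho_{k'}$ and $\Phi(\rho_{k'})\le\Phi(\rho_k)$. In the first case $\Phi(r)\le C\Phi(\rho_{k'})$, and in the second $\Phi(r)\le K^\mu_{\rho_{k'}}(X)\Phi(\rho_{k'})$. With \eqref{comp} and \eqref{single}, this proves
\[
(W^\mu_\Lambda)^q\le C+C\sum_{I\text{ bad}}H_I^q\,1_I,
\]
where the sum runs over all the grids. The cylinder $Q_\Lambda(Z)$ meets a bounded number of their unit cubes. So \eqref{Wq} follows from \eqref{HI} and Lemma~\ref{lem:pack}. For $\mu=\mu_0$ we have $1/q=1/q_0-\mu_0(n+1)/(n+2)$, and hence $q>q_0$.

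It remains to estimate $\Sigma$. Take $\mu=\mu_0$ and $\varepsilon=(p-1)\mu_0$, and note that $n+2+\varepsilon-p(1-\mu_0)=n-\mu_0$. The function $\Theta=\sum_I\ell(I)^\varepsilon h_I^p$, summed over the standard grid, is locally integrable. By the usual Vitali covering argument, for all $X$ outside a set of zero $(n-\mu_0)$-dimensional Hausdorff measure,
\[
\int_{Q_r(X)}\Theta\le C_Xr^{n-\mu_0}\qquad\text{for }r\le1.
\]
If such a point $X$ lies in $I$ and $r\le\ell(I)$, then
\[
\norm{h_I}^p_{X,r}\le r^{-\varepsilon}\fint_{Q_r(X)}\Theta\le C_Xr^{p(\mu_0-1)}.
\]
Thus $H_I(X)\le C_X\ell(I)^{\mu_0-1}$. By \eqref{single} and \eqref{comp}, $X\notin\Sigma$. \qed

\subsection{Proof of Theorem~\ref{thm:ex}}
Fix $Y\in\cQ\setminus\Sigma^*$. Let $t>s$ and $v(\sigma)=P(t,\sigma)^*\psi$. By the adjoint version of \eqref{camp}, $\psi\mapsto v(Y)$ is a bounded linear map on $L^2(\Omega)^N$. We define $\bN(\cdot,t,Y)\in L^2(\Omega)^{N\times N}$ by
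\begin{equation}\label{defN}
v(Y)=\int_\Omega\bN(x,t,Y)^T\psi(x)\,dx,
\end{equation}
and we set $\bN(\cdot,t,Y)=0$ for $t\le s$. Since $P(t,\sigma)^*=P(t',\sigma)^*P(t,t')^*$, we have
\begin{equation}\label{semi}
\bN(\cdot,t,Y)=P(t,t')\bN(\cdot,t',Y),\qquad s<t'<t.
\end{equation}

For a datum $F=(f,g)$, consider the identity
\begin{equation}\label{R}
v_F^k(Y)=\int_\cQ(f\cdot\bN_k+g\cdot D\bN_k),\qquad k=1,\dots,N.
\end{equation}
Suppose first that $F$ vanishes for $t<t'$, where $t'>s$. Then $v_F(\sigma)=P(t',\sigma)^*v_F(t')$ for $\sigma<t'$, so \eqref{R} follows from \eqref{defN}, \eqref{semi} and \eqref{dual}.

If $F$ vanishes in $Q_r(Y)$, where $r\le d_y$, then $v_F\in\sS^*(Q_r(Y))$. The energy inequality gives $\norm{v_F}_{Y,r'}\le Cr^{-n/2}\norm F$ for $r\le r'\le d_y$. Together with \eqref{camp}, this gives
\begin{equation}\label{vF}
\abs{v_F(Y)}+\sup_{r'\le d_y}\norm{v_F}_{Y,r'}\le CK_r^*(Y)r^{-n/2}\norm F.
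\end{equation}
Apply \eqref{R} and \eqref{vF} to data vanishing both in $Q_r(Y)$ and for $t<t'$, and let $t'\downarrow s$. By duality,
\begin{equation}\label{en}
\tri{\bN(\cdot,Y)}_{\cQ\setminus Q_r(Y)}\le CK^*_r(Y)r^{-n/2}.
\end{equation}
This proves \eqref{e1}. By \eqref{vF} and \eqref{en}, the identity \eqref{R} extends to every datum vanishing near $Y$. Indeed, the part supported in $\{t>s\}$ is a limit of data already treated, and the part supported in $\{t\le s\}$ contributes zero to both sides.

Let $r_j=2^{-j}(1\wedge d_y)$ and $T_j=Q_{r_{j-1}}(Y)\setminus Q_{r_j}(Y)$. By \eqref{en}, H\"older's inequality and the definition of $\Sigma^*$,
\[
\int_{T_j}\big(\abs{\bN(\cdot,Y)}+\abs{D\bN(\cdot,Y)}\big)\le Cr_jK_{r_j}^*(Y)\le C_Yr_j^{\mu_0}.
\]
Summing over $j$ proves a).

Next let $F$ be bounded near $Y$, say in $Q_{r_i}(Y)$. Write $F=F'+\sum_{j>i}F_j$, where $F_j=1_{T_j}F$ and $F'$ vanishes in $Q_{r_i}(Y)$. We have $\norm{F_j}\le C_Fr_j^{(n+2)/2}$. So the right side of \eqref{vF}, for $F_j$ and $r=r_j$, is at most $C_{F,Y}r_j^{\mu_0}$, which is summable. By \eqref{camp} and dominated convergence,
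\[
\sum_{j>i}\norm{v_{F_j}-v_{F_j}(Y)}_{Y,r}\longrightarrow0\qquad\text{as }r\to0.
\]
Thus $Y$ is a Lebesgue point of $v_F$, and \eqref{R} holds for $F$. Taking $F=(f,0)$ gives c). Taking $F=(-\phi_t,A^TD\phi)$, for which $v_F=\phi$, gives b). Uniqueness follows from c).

By a) and b), the columns of $\bN(\cdot,Y)$ are local solutions away from $Y$. Hence each $X\in\cQ\setminus\Sigma$ other than $Y$ is a Lebesgue point. If $t\le s$, both sides of \eqref{sym} vanish. If $s<t'<t$, then \eqref{semi} and the adjoint version of \eqref{defN} give
\[
\bN(X,Y)=\int_\Omega\bN^*(z,t',X)^T\bN(z,t',Y)\,dz.
\]
Exchanging the roles of $\sL$ and $\sL^*$ gives the transposed formula for $\bN^*(Y,X)$. This proves \eqref{sym}.

The second formula in \eqref{rep} is the adjoint version of \eqref{R}. The first is the adjoint version of \eqref{defN}, once we know that the slice $\bN^*(\cdot,s,X)$ agrees almost everywhere with the Lebesgue values at the points $(y,s)$. To see this, let $v$ be a column of $\bN^*(\cdot,X)$, which is continuous in $L^2(\Omega)$ at times before $t$. For $(y,s)\notin\Sigma^*$, \eqref{cacc} and \eqref{camp} give
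\[
\fint_{B_r(y)}\abs{v(\cdot,s)-v(Y)}^2\le C\norm{v-v(Y)}^2_{Y,2r}\longrightarrow0.
\]
This suffices, because the slices of $\Sigma^*$ are null sets.

Finally, let $\rho=\abs{X-Y}_\sP$ and $r=\abs{X-X'}_\sP$ be as in the theorem, and let $u$ be a column of $\bN(\cdot,Y)$. The cylinders $Q_{\rho/4}(X)$ and $Q_{\rho/4}(X')$ lie in $\cQ\setminus Q_{\rho/4}(Y)$. By \eqref{e1},
\[
\norm u_{X,\rho/4}+\norm u_{X',\rho/4}\le CW_R^*(Y)\rho^{-n}.
\]
Now \eqref{camp} gives \eqref{e2}, as well as \eqref{e3} when $r\ge\rho/8$. When $r<\rho/8$, use \eqref{camp} together with
\[
\abs{u(X)-u(X')}\le\norm{u-u(X)}_{X,r}+C\norm{u-u(X')}_{X',2r}.\qed
\]

\subsection{Proof of Theorem~\ref{thm:G}}\label{sec:G}
We use Davies' exponential weights \cite{Davies}, as in \cite{HK,CK}. Let $T=t-s$. Suppose that for some $B$ and some $\rho\le\sqrt T/2$ we have
\begin{equation}\label{LB}
\abs{u(X)}\le B\rho^{-(n+2)/2}\norm{u}_{L^2(Q_\rho(X)\cap\cQ)}\quad\text{for all }u=P(\cdot,s')\psi,\ s'\le t-\rho^2.
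\end{equation}
Suppose also that the adjoint statement holds at $Y$, with $B^*$ and $\rho^*\le\sqrt T/2$. We claim that
\begin{equation}\label{abs}
\abs{\bN(X,Y)}\le CBB^*(\rho\rho^*)^{-n/2}e^{-\kappa\abs{x-y}^2/T}.
\end{equation}
This proves the theorem, because \eqref{camp} gives \eqref{LB} with $\rho=\rho_x/2$ and $B=CW_R(X)$, and likewise at $Y$.

Let $\chi(z)=M(\abs{z-y}\wedge\abs{x-y})$ with $M\ge0$, and let $\vartheta=\lambda^{-3}$. Testing the equation with $e^{2\chi}u$ gives
\[
\frac12\frac{d}{dt}\norm{e^\chi u}_2^2\le-\lambda\norm{e^\chi Du}_2^2+2\lambda^{-1}M\norm{e^\chi Du}_2\norm{e^\chi u}_2\le\vartheta M^2\norm{e^\chi u}_2^2.
\]
So $e^\chi P(\tau,\sigma)e^{-\chi}$ has norm at most $e^{\vartheta M^2(\tau-\sigma)}$ on $L^2(\Omega)^N$, and so does its adjoint.

Let $\abs{\tau-t}<\rho^2$ and $v(\sigma)=P(\tau,\sigma)^*(e^\chi\psi)$. For $\abs{\sigma-s}<(\rho^*)^2$ we have $\norm{e^{-\chi}v(\sigma)}_2\le e^{2\vartheta M^2T}\norm\psi_2$. Also $\chi\le M\rho^*$ on $B_{\rho^*}(y)$. We bound $v(Y)$ by the adjoint version of \eqref{LB} and take the supremum over $\psi$ in \eqref{defN}. The result is
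\[
\norm{e^\chi\bN(\cdot,\tau,Y)}_2\le CB^*(\rho^*)^{-n/2}e^{M\rho^*+2\vartheta M^2T}.
\]
By \eqref{semi}, we may apply \eqref{LB} to the columns of $\bN(\cdot,Y)$. Since $\chi\ge M(\abs{x-y}-\rho)$ on $B_\rho(x)$, we get
\[
\abs{\bN(X,Y)}\le CBB^*(\rho\rho^*)^{-n/2}\exp\big\{-M\abs{x-y}+M\sqrt T+2\vartheta M^2T\big\}.
\]
Put $M=\abs{x-y}/(4\vartheta T)$ and $\xi=\abs{x-y}/\sqrt T$. The exponent becomes $(2\xi-\xi^2)/(8\vartheta)\le C-\xi^2/(16\vartheta)$, which proves \eqref{abs}. \qed

\subsection{Proof of Theorem~\ref{thm:bd}}
Constants may now depend on $\gamma$. By scaling we assume that $R=\Lambda$. In view of \eqref{abs}, it suffices to find $V\ge W_R$, with the stated integrability, such that \eqref{LB} holds with $B=V(X)$ for all $\rho\le R$. The same construction gives $V^*$, and we then multiply both by a constant.

Let $I$ be a cube of the standard grid, of side $\ell\le1$. Restrict to $Q_{4r_I}(Z_I)\cap\cQ$ the solutions $P(\cdot,s')\psi$ that start no later than the bottom of that cylinder. Let $(e_k)$ be an orthonormal basis of the resulting space. Put $g_I=\ell^{(n+2)/2}(\sum\abs{e_k}^2)^{1/2}$ on $Q_{r_I}(Z_I)\cap\cQ$, and $g_I=0$ elsewhere. Apply B1 to $e_k$ times a cutoff, integrate in time, and use \eqref{cacc}. This gives
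\[
\norm{e_k}_{L^{q_0}(Q_{r_I}(Z_I)\cap\cQ)}\le C\ell^{-1}\norm{e_k}_{L^2(Q_{2r_I}(Z_I)\cap\cQ)}.
\]
By the triangle inequality in $L^{q_0/2}$, Lemma~\ref{lem:HS} and the maximal theorem,
\begin{equation}\label{gI}
\int(\cM g_I)^{q_0}\le C\abs I.
\end{equation}
Each solution $u$ as above satisfies $\abs u\le g_I\,\ell^{-(n+2)/2}\norm{u}_{L^2(Q_{4r_I}(Z_I)\cap\cQ)}$ almost everywhere in $Q_{r_I}(Z_I)\cap\cQ$. Hence, by \eqref{geo}, for $X\in I\cap\cQ\setminus\Sigma$ and $\Lambda\ell\le\rho<2\Lambda\ell$, the bound \eqref{LB} holds with $B=C\cM g_I(X)$.

Call $I$ a boundary cube if it contains a point $X\in\cQ$ with $d_x<2\Lambda\ell$. Set
\[
V=C\Big(W_R+\sup_{I\text{ boundary cube}}1_I\,\cM g_I\Big).
\]
Then \eqref{LB} holds with $B=V(X)$, by \eqref{camp} if $\rho\le d_x$ and by the preceding paragraph if $\rho>d_x$. By \eqref{Wq} and \eqref{gI}, it remains to show that the boundary cubes meeting $Q_R(Z)$ have total volume at most $C$.

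For $x\in\Omega$ and $r\le R$, let $D(r)=r^{-n}\abs{\Omega\cap B_r(x)}$. Applying B1 to $(1-\abs{\cdot-x}/r)^+$ gives $D(r)\ge cD(r/2)^{n/(n+2)}$. Since $D(r)=\abs{B_1}$ for small $r$, iteration gives $D(r)\ge c'>0$. Thus, within distance $\ell$ of the base of each boundary cube of side $\ell$, there is a subset of $\Omega$ of measure at least $c'\ell^n$ on which $d_x<3\Lambda\ell$. For fixed $\ell$ and distinct bases, these sets have bounded overlap. Writing $z$ for the spatial part of $Z$, we conclude that the total volume is at most
\[
C\sum_{k\ge0}\abs{\{x\in\Omega\cap B_C(z):d_x<3\Lambda2^{-k}\}}\le C\int_{\Omega\cap B_C(z)}\big(1+\log^+(R/d_x)\big)\,dx.
\]
This is bounded, by B2.

Without B2, take instead $V=C(W_R+\sup_I(1+\log(1/\ell(I)))^{-1/2}1_I\,\cM g_I)$, with the supremum over all cubes of the grid. Since $\sum_k(1+k)^{-q_0/2}<\infty$, the integrability follows from \eqref{Wq} and \eqref{gI}. Now \eqref{LB} holds with $B=V(X)(1+\log(R/\rho))^{1/2}$, and \eqref{abs} gives the last assertion. \qed

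\subsection{Proof of Theorem~\ref{thm:sharp}}
We identify $\bR^2$ with $\mathbb C$ and begin in one space dimension. If $w_t=aw_{xx}$, then $u=w_x$ solves $u_t=(au_x)_x$. We shall construct $w$ first and then read off $a=w_t/w_{xx}$. Recovering the coefficients from the solution is an idea of Sou\v cek \cite{Soucek}. Self-similar iterations onto a Cantor set were used by Scheffer \cite{Scheffer} for a different problem.

\begin{lemma}\label{lem:block}
There is an absolute constant $c_0\in(0,1/8]$ with the following property. Let $J\ge1$ be an integer, and let $M\ge1$ and $\rho>0$ satisfy $JM^2\rho\le c_0$. Put $x_j=-\frac12+\frac{2j-1}{2J}$ for $1\le j\le J$, and $\sigma=1+iM/\rho$. Then there is a continuous $z\colon\bR\times(-\infty,0]\to\mathbb C$, vanishing outside $[-1,1]\times[-1,0]$, with bounded weak derivatives $z_t$ and $z_{xx}$, such that almost everywhere:
\begin{enumerate}[a)]
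\item $\operatorname{Re}\big[(1+z_t)\overline{(1+z_{xx})}\big]\ge1/2$;
\item $1+z_t=1+z_{xx}=\sigma$ on each rectangle $[x_j-\rho,x_j+\rho]\times[-\rho^2,0]$;
\item $1+z_{xx}$ is real and at least $3/4$ for $t<-1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\eta\in C_c^\infty(-2,2)$ with $\eta\ge0$ and $\eta=1$ on $[-1,1]$. Fix $\Psi\in C_c^\infty(-3,3)$ with $\Psi(0)=\Psi'(0)=0$ and $\Psi''=1+(\eta'')^2$ on $[-2,2]$. On $[-2,2]$ we then have $\Psi\Psi''\ge0$, and $\Psi''+\tau\eta''>0$ for $0\le\tau\le1$. Let $y_j=(x-x_j)/\rho$. The intervals $\{\abs{y_j}\le3\}$ are disjoint and lie in $(-\frac12,\frac12)$. With $C_3=4\sup\abs{\Psi\Psi''}$, put
\[
b=C_3M^2\sum_j1_{\{2<\abs{y_j}<3\}},\qquad\beta=\int b=2C_3JM^2\rho.
\]
Choose $c_0$ so that $\beta\le1/4$. The function $b-\beta1_{\{1/2<\abs x<1\}}$ is even and has integral zero. It therefore equals $\Phi''$ for some $\Phi$ supported in $[-1,1]$, and $\abs\Phi\le\beta/2$.

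Let $\gamma_1,\gamma_2,\gamma_3$ increase linearly from $0$ to $1$ on $[-1,-\frac12]$, $[-\frac12,-\frac14]$ and $[-\rho^2,0]$, respectively, and be constant before and after. Define $z=\varphi+i\psi$, where
\[
\varphi=\gamma_1(t)\Phi(x),\qquad\psi=M\rho\sum_j\big(\gamma_2(t)\Psi(y_j)+\gamma_3(t)\eta(y_j)\big).
\]
The quantity in a) is $(1+\varphi_t)(1+\varphi_{xx})+\psi_t\psi_{xx}$. For $t<-\frac12$ we have $\psi=0$, and both factors of the first term are at least $1-\beta\ge3/4$. This gives a) in that range, and also c).

For $t>-\frac12$, the first term is at least $1-\beta+b$. When $-\frac12<t<-\frac14$,
\[
\psi_t\psi_{xx}=4\gamma_2M^2\sum_j(\Psi\Psi'')(y_j)\ge-b.
\]
When $-\frac14<t<-\rho^2$, we have $\psi_t=0$. When $t>-\rho^2$,
\[
\psi_t\psi_{xx}=M^2\rho^{-2}\sum_j\eta(y_j)(\Psi''+\gamma_3\eta'')(y_j)\ge0.
\]
This proves a). On the rectangles in b) we have $\varphi_t=\varphi_{xx}=0$ and $\psi_t=\psi_{xx}=M/\rho$.
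\end{proof}

A rectangle of level $k$ has the form $[c-\rho^k,c+\rho^k]\times[-\rho^{2k},0]$. There is one of level $0$, with $c=0$. Each rectangle of level $k$ contains $J$ disjoint ones of level $k+1$, with centers $c+\rho^kx_j$. Let $E_k$ be the union of the rectangles of level $k$. Then $\bigcap_kE_k=\mathcal C\times\{0\}$, where $\mathcal C$ is a self-similar set of dimension $\log J/\log(1/\rho)$. For $t<0$ define
\[
w=\frac{x^2}2+t+\sum_{k\ge0}\ \sum_{c\text{ of level }k}\sigma^k\rho^{2k}\,z\Big(\frac{x-c}{\rho^k},\frac t{\rho^{2k}}\Big).
\]
The sum is locally finite in $\{t<0\}$. By b) and induction,
\[
(w_t,w_{xx})=\sigma^k(1+z_t,1+z_{xx})\quad\text{on }E_k\setminus E_{k+1},
\]
where $z$ is evaluated at the rescaled point. Set $a=w_t/w_{xx}$ for $t<0$ and $a=1$ for $t\ge0$. By a) and the boundedness of $z_t$ and $z_{xx}$, the function $a$ is bounded and $\operatorname{Re}a$ has a positive lower bound.

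The function $u=w_x$ solves $u_t=(au_x)_x$ for $t<0$, and outside $E_0$ we have $u=x$ and $a=1$. It has finite energy, because $J\abs\sigma^2\rho^3\le2c_0<1$ and
\[
\int_{E_0}\abs{u_x}^2\le C_z\sum_k(J\abs\sigma^2\rho^3)^k.
\]
By c), on the lower half of a rectangle of level $k$, the function $\sigma^{-k}u_x$ is real and at least $3/4$. Hence, for every $\xi\in\mathbb C$ and every center $c$ of level $k$,
\begin{equation}\label{low}
\fint_{c-\rho^k}^{c+\rho^k}\abs{u(x,t)-\xi}\,dx\ge\tfrac38\abs{\sigma\rho}^k\ge\tfrac38M^k,\qquad-\rho^{2k}<t<-\tfrac12\rho^{2k}.
\end{equation}

Take $\zeta\in C_c^\infty((-2,2)^2)$ equal to $1$ on $[-\frac32,\frac32]^2$, and put $f=(\partial_t-\partial_x^2)(\zeta x)$. This function is smooth and vanishes on $[-\frac32,\frac32]^2$. Let $U$ be the Neumann solution of $U_t-(aU_x)_x=f$ in $(-2,2)\times\bR$ that vanishes for $t<-2$. By uniqueness, $U=\zeta u$ for $t<0$. In $\Omega=(-2,2)^n$ we consider
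\[
\sL=\partial_t-\sum_{i=1}^nD_i\big(a(x_i,t)D_i\big),
\]
where $x_1,\dots,x_n$ again denote the coordinates. This operator satisfies \eqref{ell} for some $\lambda>0$.

For i), take $M=2$ and $\rho=c_0/(4J)$. The function $U(x_1,t)$ is the Neumann solution in $\cQ$ with the smooth right side $f(x_1,t)$. By \eqref{low}, it has no Lebesgue point in $\mathcal C\times(-2,2)^{n-1}\times\{0\}$. So property c) of Section~\ref{sec:def} cannot hold for $\sL^*$ at any pole in this set. The dimension of the set is at least $n-1+\log J/\log(4J/c_0)$, which tends to $n$ as $J\to\infty$. Reversing time gives i).

For ii), take $J=1$ and $M=(c_0/\rho)^{1/2}$. Since $q>q_0$, we can choose $\rho$ so small that $M\ge1$ and $M^{nq}\rho^{n+2}>1$. The product $\tilde U=\prod_iU(x_i,t)$ is the Neumann solution with right side
\[
\tilde f=\sum_if(x_i,t)\prod_{j\ne i}U(x_j,t)\in L^2(\cQ).
\]
The function $\tilde f$ vanishes on $[-\frac32,\frac32]^{n+1}$, and $\tilde f1_{\{t<0\}}$ has compact support in $\cQ$. Suppose that \eqref{gauss} held with weights $W\in L^q_{loc}$ and $W^*\in L^2_{loc}$. Then \eqref{rep} and the Cauchy--Schwarz inequality would bound $\abs{\tilde U}$ by a multiple of $W$ almost everywhere in $Q'=(-1,1)^n\times(-1,0)$, so $\tilde U\in L^q(Q')$. But \eqref{low} and Jensen's inequality give
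\[
\int_{Q'}\abs{\tilde U}^q\ge c\,(M^{nq}\rho^{n+2})^k\qquad\text{for every }k,
\]
with $c>0$ independent of $k$. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:ell}}
Constants may depend on $\Omega$. Apply Theorem~\ref{thm:bd} with $R=\operatorname{diam}\Omega$. Since $A$ does not depend on time, neither does the validity of \eqref{LB} at $(x,t)$. We may therefore replace $V$ and $V^*$ by $w=V(\cdot,t_0)$ and $w^*=V^*(\cdot,t_0)$. By Fubini's theorem, $t_0$ can be chosen so that their $L^{q_0}(\Omega)$ norms are at most $C$.

Put $\boldsymbol K(x,y,t)=\bN(x,t,y,0)-\abs\Omega^{-1}\boldsymbol I$. Constants solve the adjoint problem, so \eqref{defN} shows that the columns of $\boldsymbol K(\cdot,y,t)$ have mean zero. By \eqref{defN}, the adjoint version of \eqref{LB}, and Poincar\'e's inequality in $\Omega$,
\[
\norm{\boldsymbol K(\cdot,y,t)}_2\le Ce^{-ct}w^*(y)\qquad\text{for }t\ge R^2.
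\]
Then \eqref{LB} gives $\abs{\boldsymbol K(x,y,t)}\le Ce^{-ct}w(x)w^*(y)$ for $t\ge2R^2$. For smaller $t$ we use \eqref{gaussb}. It follows that
\[
\int_0^\infty\abs{\boldsymbol K(x,y,t)}\,dt\le Cw(x)w^*(y)\abs{x-y}^{2-n}.
\]
We set $\boldsymbol G=\int_0^\infty\boldsymbol K\,dt$ and absorb $C$ into $w$. For $f\in L^2(\Omega)^N$ of mean zero, \eqref{rep} and Fubini's theorem give
\[
\int_\Omega\boldsymbol G(\cdot,y)f(y)\,dy=\int_0^\infty P(t,0)f\,dt\quad\text{almost everywhere}.
\]
The right side is $L^{-1}f$, because $P(t,0)=e^{-tL}$ decays exponentially on functions of mean zero. \qed

\end{document}
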